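\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Conjecture}[theorem]{Conjecture}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}
\newcommand{\Ip}{I_{\mathrm{peak}}}
\newcommand{\It}{I_{\mathrm{tail}}}

\begin{document}

\title{A short proof of the Borwein sign pattern theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Krattenthaler proved that the coefficients of
$(1-q)(1-q^2)(1-q^4)(1-q^5)\cdots(1-q^{3n-2})(1-q^{3n-1})$ and of its
square have the sign pattern $+--+--\cdots$, and they established two thirds
of this pattern for the cube. We give a short proof of all three results.
Near a third root of unity, the product splits into a power of a
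characteristic function and an almost constant phase. The first factor has a
real integral, so a crude lower bound can replace the Gau\ss ian
approximation. This reduces the three theorems to multiplying out the
polynomials with $n\le546$, which is the first of the two coefficient
computations in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Around 1990, Peter Borwein noticed a regularity in the coefficients of
\[
P_n(q):=(1-q)(1-q^2)(1-q^4)(1-q^5)\cdots(1-q^{3n-2})(1-q^{3n-1})
\]
and of its square. His observations were published by Andrews~\cite{An} as
the {\it First\/} and the {\it Second Borwein Conjecture}. Much later, Wang
added the cube (see~\cite{WK}).

\begin{Conjecture}[\sc P. Borwein for $\delta=1,2$; C. Wang for $\delta=3$]
Let $n\ge1$ and $\delta\in\{1,2,3\}$. The coefficient of $q^m$ in
$P_n^\delta(q)$ is non-negative if $3\mid m$, and non-positive otherwise.
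\end{Conjecture}

The case $\delta=1$ was settled by Wang~\cite{Wa}, who applied the saddle
point method to sum formulae of Andrews. Wang and Krattenthaler~\cite{WK}
then applied it to the product itself. They obtained the following result
\cite[Theorems~10.2, 10.3 and~10.5]{WK}.

\begin{theorem}\label{thMain}
Let $n\ge1$, $\delta\in\{1,2,3\}$ and $0\le m\le3\delta n^2$, and let $c_m$
be the coefficient of $q^m$ in $P_n^\delta(q)$.
\begin{enumerate}
\item If $\delta\in\{1,2\}$, then $c_m\ge0$ for $3\mid m$, and $c_m\le0$
otherwise.
\item If $\delta=3$, then $c_m>0$ for $3\mid m$, and $c_m<0$ for
$m\equiv1\pmod3$ with $m\le 9n^2/2$.
\end{enumerate}
\end{theorem}

The proof in \cite{WK} is long. It takes the initial coefficients from
results of Andrews~\cite{An}, of Kane~\cite{Ka}, and of Borwein, Borwein and
Garvan~\cite{BBG}. Its error analysis goes to fourth order, and rests on
inequalities certified by cylindrical algebraic decomposition or by
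evaluation at $10^6$ points. Besides expanding the polynomials with
$n\le546$, it needs a second computation for $n$ up to $7000$. Recently,
Ma~\cite{Ma} completed the case $\delta=3$, and Jiang~\cite{Ji} treated the
powers $4\le\delta\le8$. Both have to resolve a cancellation between the
main terms, and both use finer expansions together with computer assistance.

We prove Theorem~\ref{thMain} with none of these tools except the expansion
for $n\le546$. The steps are as follows:
\begin{enumerate}
\item reduce to $n\ge547$ and $m\ge1639$;
\item write $c_m$ as an integral over a circle, with a peak part and a tail
part;
\item split the integrand at the peak into a characteristic function and a
phase, and bound the integral of the former from below;
\item bound the tail by Poisson summation or by the Fej\'er kernel.
\end{enumerate}

The saving comes mainly from the third step. In \cite{WK}, the whole error of
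the Gau\ss ian approximation competes with a cosine that can be as small as
$\sin(\pi/18)$. Here that error only changes a positive factor in front of
the cosine, and so we never need to estimate it accurately.

Several ingredients are not new. The contour, the equation for its radius,
the order of magnitude of the cutoff, the inequality~\eqref{eqSigma} and the
splitting~\eqref{eqSplit} come from \cite{WK}. The Fourier transform
\eqref{eqFourier} and the limiting phase \eqref{eqGamma0} also occur there.
Ma~\cite{Ma} pairs conjugate points of the peak and uses bounds for
characteristic functions, and Jiang~\cite{Ji} separates modulus and phase in
an Euler--Maclaurin expansion. The moment inequalities in
Lemma~\ref{leFactor} are of the kind familiar from the central limit theorem.

Section~\ref{seOutline} outlines the proof, and Section~\ref{seSmall} deals
with the small cases. Sections~\ref{seFactor}--\ref{seCutoff} introduce the
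factorisation, the radius and the cutoff. The peak and the tails are bounded
in Sections~\ref{sePeak} and~\ref{seTail}, and the bounds are compared in
Section~\ref{seMain}. Section~\ref{seDiscuss} discusses the limits of the
argument. Three elementary inequalities are proved in an appendix.

\section{An outline of the proof}\label{seOutline}

We write $\omega=e^{2\pi i/3}$ and $K=\{k:1\le k\le3n,\ 3\nmid k\}$, so that
$P_n(q)=\prod_{k\in K}(1-q^k)$.

\medskip
{\sc A. The range of the parameters.}
By Section~\ref{seSmall}, we may assume that
\begin{equation}\label{eqRange}
n\ge547,\qquad 1639\le m\le 3\delta n^2/2,\qquad
m\not\equiv2\!\!\pmod 3\ \text{ if }\delta=3.
\end{equation}
These assumptions are in force from Section~\ref{seFactor} on.

\medskip
{\sc B. The contour integral.}
For $t\ge0$, put
\[
F(\theta)=\frac{P_n^\delta(\omega e^{-t+i\theta})}
{|P_n(\omega e^{-t})|^\delta}\,\omega^{-m}e^{-im\theta}.
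\]
The two halves of the circle $|q|=e^{-t}$ make conjugate contributions to
Cauchy's integral. Therefore
\[
c_m=\frac{e^{mt}|P_n(\omega e^{-t})|^\delta}{\pi}\,
\Re\int_{-2\pi/3}^{\pi/3}F(\theta)\,d\theta .
\]
Given a cutoff $\theta_0$, we write the real part on the right as $\Ip+\It$,
where $\Ip$ comes from $|\theta|\le\theta_0$. Thus $c_m$ has the sign of
$\Ip+\It$.

\medskip
{\sc C. The peak and the tails.}
We shall choose $t$ and $\theta_0$, and define a scale $\sigma>0$ and an
angle $\beta$, such that
\begin{equation}\label{eqTarget}
\left|\frac\sigma2\,\Ip-a\cos\beta\right|\le\epsilon_0
\quad\text{for some real }a>0.62,
\qquad\qquad \frac\sigma2\,|\It|\le\epsilon_1 .
\end{equation}

\medskip
{\sc D. Concluding the proof.}
The number $\cos\beta$ will have the sign predicted for $c_m$. It then
remains to see that $\epsilon_0+\epsilon_1<0.62\,|\cos\beta|$.

\section{The small cases}\label{seSmall}

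\begin{prop}[\sc Finite verification]\label{prSmall}
Theorem~\ref{thMain} holds for $n\le546$.
\end{prop}

This is checked by multiplying out the polynomials in integer arithmetic.
Each factor $1-q^k$ replaces the sequence $(c_m)$ by $(c_m-c_{m-k})$. The
computation is reported in \cite[Section~10]{WK}, and we have not repeated
it. Further verifications are reported in \cite[Section~13]{Wa} for
$\delta=1$, $n\le7000$, and in \cite{Ma} for $\delta=3$, $n\le500$. It is the
only result from these papers that we use.

For $n\ge547$ we have $P_n(q)\equiv P_{546}(q)\pmod{q^{1639}}$, so
Proposition~\ref{prSmall} also covers $m\le1638$. Moreover, $P_n^\delta$ is
palindromic of degree $3\delta n^2$, and the reflection
$m\mapsto3\delta n^2-m$ preserves divisibility by~$3$. Hence only the
range~\eqref{eqRange} is left.

\section{The modulus and the phase of $P_n(q)$}\label{seFactor}

For $\Re s\ge0$, away from the zeros of $1+e^{-s}+e^{-2s}$, define $g$ and
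$\psi$ by
\[
\log(1-\omega^{\pm1}e^{-s})=\tfrac12g(s)\mp i\psi(s),
\]
with principal logarithms. Both functions commute with complex conjugation.
Put $w(s)=1/(1+2\cosh s)$, $\mu=-g'$ and $v=g''$. Then
\[
e^{g(s)}=1+e^{-s}+e^{-2s},\qquad \psi'=-\tfrac{\sqrt3}2\,w,\qquad
v(s)=2(2+\cosh s)\,w(s)^2 .
\]
On $[0,\infty)$, the functions $w,\mu,v,\psi$ decrease to $0$ from the values
$\frac13,1,\frac23,\frac\pi6$, respectively, and they satisfy
$w(s)\le e^{-s}$ and $v(s)\le\min\{2w(s),\,e^{-s}+2e^{-2s}\}$.
Multiplying over $k\in K$, we get
\begin{equation}\label{eqFactor}
P_n(\omega e^{-z})=\exp\Big(\frac12\sum_{k\in K}g(kz)-i\gamma(z)\Big),
\end{equation}
where
\[
\gamma(z)=\sum_{j=1}^n\big(\psi((3j-2)z)-\psi((3j-1)z)\big).
\]

For real $s\ge0$, let $\xi$ be a random variable that takes the values
$0,1,2$ with probabilities $e^sw(s)$, $w(s)$, $e^{-s}w(s)$. It has mean
$\mu(s)$ and variance $v(s)$. Its centred characteristic function is
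\[
\varphi_s(\alpha):=\E\, e^{i\alpha(\xi-\mu(s))}
=e^{g(s-i\alpha)-g(s)-i\mu(s)\alpha},
\qquad\text{with}\quad |\varphi_s(\alpha)|=\frac{w(s)}{|w(s-i\alpha)|}.
\]

We also need the integrals $M_j=\int_0^\infty s^jv(s)\,ds$. We have
$M_1=g(0)=\log3$. Termwise integration of
$v(s)=\sum_{k\ge1}k(e^{-ks}-9e^{-3ks})$ gives $M_j=j!\,(1-3^{1-j})\zeta(j)$
for $j\ge2$. In particular,
\[
M_2=2\pi^2/9,\qquad M_3<6.42,\qquad M_4<25.02.
\]

\section{Locating the saddle point}\label{seLocate}

We define $t\ge0$ by
\begin{equation}\label{eqSaddle}
\frac\delta2\sum_{k\in K}k\,\mu(kt)=m .
\end{equation}
The left-hand side decreases from $3\delta n^2/2$ to $0$, so there is exactly
one solution. With the convention $1/0=\infty$, put
\[
L=\min\{n,1/t\},\qquad V_j=\sum_{k\in K}k^jv(kt),\qquad
\sigma^2=\frac\delta2\,V_2 .
\]
We speak of {\it Case~I\/} if $3nt\ge7$, and of {\it Case~II\/} otherwise.
In Case~I we have $L=1/t$. In Case~II we have $L\ge3n/7>234$.

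\begin{lemma}\label{leRadius}
\begin{enumerate}
\item We have $1/t>65,\,46,\,37$ for $\delta=1,2,3$, respectively.
\item We have $\sigma\ge6.6\,L$ in Case~I, and $\sigma\ge10\sqrt\delta\,L$ in
Case~II.
\item We have $\sigma^2\le\min\{2\delta n^3,\ 0.78\,\delta t^{-3}\}$.
\item We have $V_4\le13L^2V_2$ and $V_3\le\sqrt{13}\,LV_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $t>0$, the function $x\mapsto x\mu(xt)$ on $[0,\infty)$ has integral
$M_2/(2t^2)$ and total variation at most $2M_1/t$. So Lemma~\ref{leSum} gives
\[
m\le\delta\Big(\frac{\pi^2}{27t^2}+\frac{2\log3}{3t}\Big).
\]
At the three stated values of $1/t$, the right-hand side is less than $1639$.

(2) Since $v$ decreases, the total variation of $x\mapsto x^jv(xt)$ is at
most $2jM_{j-1}t^{-j}$. Lemma~\ref{leSum} now gives, for $t>0$ and $j=2,4$,
\begin{equation}\label{eqVj}
\Big|V_j-\frac2{3t^{j+1}}\int_0^{3nt}s^jv(s)\,ds\Big|
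\le\frac{4jM_{j-1}}{3t^j}.
\end{equation}
Replacing $t$ by $1/L$ can only decrease $V_2$. Hence
\[
\sigma^2\ge\delta L^2\Big(\frac L3\int_0^{3n/L}s^2v(s)\,ds-\frac43\log3\Big).
\]
The upper limit is at least $7$ in Case~I and at least $3$ in Case~II.
Subtracting from $M_2$ the tail of the integral, bounded by means of
$v(s)\le e^{-s}+2e^{-2s}$, we see that the integral exceeds $2.13$ and
$1.31$, respectively. It remains to insert the lower bounds for~$L$.

(3) The first bound follows from $v\le\frac23$ and
$\sum_{k\in K}k^2=6n^3-n$. The second follows from \eqref{eqVj} and
$t<1/37$.

(4) The quotient $V_4/V_2$ is a weighted mean of the numbers $k^2$, $k\in K$.
It is therefore at most $9n^2$. For $t>0$, it is also at most the
corresponding mean for $n=\infty$, which by \eqref{eqVj} does not exceed
\[
\frac{M_4+8M_3t}{M_2-4M_1t}\,t^{-2}<13\,t^{-2}.
\]
Finally, $V_3^2\le V_2V_4$ by the Cauchy--Schwarz inequality.
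\end{proof}

\section{The choice of cutoff}\label{seCutoff}

We take
\[
\theta_0=\max\Big\{\frac{2t}5,\ \frac1{4n}\Big\}.
\]
Then $L\theta_0\le2/5$, and in Case~I we have $\theta_0=2t/5$. By
Lemma~\ref{leRadius}(2), the number $u_0:=\sigma\theta_0$ is at least $2.5$.

\begin{lemma}\label{leFactor}
Let $|\theta|\le\theta_0$ and $0\le x\le3n$. Write $s=xt$, $\alpha=x\theta$,
$v=v(s)$ and $\varphi=\varphi_s(\alpha)$. Then
\[
\Re\varphi\ge\frac{13}{16},\qquad
|\arg\varphi|\le\frac{16}{39}\,v|\alpha|^3,\qquad
-\frac59\,v\alpha^2\le\log|\varphi|\le
-\frac{21}{50}\,v\alpha^2+\frac{v\alpha^4}{24}.
\]
In particular, $|w(s-i\alpha)|\le\frac{16}{13}w(s)$.
\end{lemma}

\begin{proof}
We have $|\alpha|\le\max\{2s/5,\,3/4\}$. Since $v\le\frac23$ and
$s^2v\le2s^2e^{-s}<2$, it follows that $v\alpha^2\le\frac38$. The inequality
$\cos y\ge1-y^2/2$ gives
\[
\Re\varphi\ge1-\tfrac12v\alpha^2\ge\tfrac{13}{16}.
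\]
As $1-y\ge e^{-10y/9}$ on $[0,\frac3{16}]$, this also yields the lower bound
for $\log|\varphi|$.

From $|\sin y-y|\le|y|^3/6$ and $|\xi-\mu(s)|\le2$ we get
$|\Im\varphi|\le v|\alpha|^3/3$. Now use
$|\arg\varphi|\le|\Im\varphi|/\Re\varphi$.

Finally, let $d$ be the difference of two independent copies of $\xi$. Then
$\E d^2=2v$, and $|d|=2$ has probability $2w(s)^2$. So
$\E d^4=2v+24w(s)^2$, and
\[
|\varphi|^2=\E\cos(\alpha d)\le1-v\alpha^2+\frac{v\alpha^4}{12}+w(s)^2\alpha^4 .
\]
The last term equals $v\alpha^4/(4+2\cosh s)$, which is at most
$v\alpha^4/(6+s^2)\le\frac4{25}v\alpha^2$. The upper bound now follows from
$\log|\varphi|\le(|\varphi|^2-1)/2$.
\end{proof}

\section{Bounding the peak}\label{sePeak}

For $|\theta|\le\theta_0$, put $z=t-i\theta$ and
\[
H(\theta)=\exp\Big(\frac\delta2\sum_{k\in K}\log\varphi_{kt}(k\theta)\Big).
\]
The logarithms are principal. By Lemma~\ref{leFactor}, they are continuous
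in~$\theta$. Equations \eqref{eqFactor} and \eqref{eqSaddle} show that
\[
F(\theta)=H(\theta)\,e^{-i(2\pi m/3+\delta\gamma(z))}.
\]
The substitution $\theta\mapsto-\theta$ conjugates both $H(\theta)$ and
$\gamma(z)$. If we expand the exponential into a cosine and a sine, the two
resulting integrals over $[-\theta_0,\theta_0]$ are therefore real, and only
the cosine contributes to $\Ip$. In the variable $u=\sigma\theta$, this reads
\begin{equation}\label{eqPeak}
\frac\sigma2\,\Ip=\Re\int_0^{u_0}H\cos\Big(\frac{2\pi m}3+\delta\gamma(z)\Big)\,du .
\end{equation}
We treat the two factors of the integrand in turn.

\begin{lemma}\label{leH}
For $0\le u\le u_0$ we have $|H|\le e^{-u^2/3}$. Furthermore,
\[
a:=\int_0^{u_0}\Re H\,du>0.62 .
\]
\end{lemma}

\begin{proof}
We sum the estimates of Lemma~\ref{leFactor} over $x=k\in K$. By
Lemma~\ref{leRadius}(4), we have $V_4\theta^2\le\frac{52}{25}V_2$. With
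Lemma~\ref{leRadius}(2), we obtain
\[
e^{-5u^2/9}\le|H|\le e^{-u^2/3},\qquad
|\arg H|\le\frac{16\sqrt{13}}{39}\,\frac L\sigma\,u^3\le0.225\,u^3 .
\]
Put $b=0.225^2/2$. For $u\le1.9$ we have $|\arg H|<\pi/2$, and hence
\[
\Re H\ge e^{-5u^2/9}\max\{0,\,1-bu^6\}.
\]
For $u\ge1.9$ we have $1-bu^6<0$. Consequently,
\begin{align*}
a&\ge\int_0^\infty e^{-5u^2/9}(1-bu^6)\,du-\int_{1.9}^\infty e^{-u^2/3}\,du\\
&\ge\frac12\sqrt{\frac{9\pi}5}\,\big(1-15\cdot0.9^3\,b\big)
-\frac3{3.8}\,e^{-1.9^2/3}>0.859-0.238.\qedhere
\end{align*}
\end{proof}

The phase stays close to the real number
\begin{equation}\label{eqGamma0}
\gamma_0:=\tfrac13\big(\psi(0)-\psi(3nt)\big)\in[0,\pi/18].
\end{equation}

\begin{lemma}\label{lePhase}
For $0\le u\le u_0$, the number $\eta:=\delta(\gamma(z)-\gamma_0)$ satisfies
$|\eta|<0.44$ and
\[
|\eta|\le\begin{cases}
0.015\,\delta&\text{in Case I},\\
0.0356\sqrt\delta\,u+0.0022\,\delta&\text{in Case II}.
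\end{cases}
\]
\end{lemma}

\begin{proof}
Let $X$ be the indicator function of $[1,2]+3\mathbb Z$, and let
$Y(x)=\int_0^x(X-\frac13)$. Then $|Y|\le\frac13$ and $Y(3n)=0$. Integration
by parts gives
\[
\gamma(z)=-z\int_0^{3n}X(x)\psi'(xz)\,dx
=\frac{\psi(0)-\psi(3nz)}3+z^2\int_0^{3n}Y(x)\psi''(xz)\,dx .
\]
We have $\psi''(s)=\sqrt3\,w(s)^2\sinh s$ and $|\sinh(xz)|\le\cosh(xt)$. So
Lemma~\ref{leFactor} yields
\[
|\psi'(xz)|\le\frac{\sqrt3}2\cdot\frac{16}{13}\,w(xt),\qquad
|\psi''(xz)|\le\frac{\sqrt3}2\Big(\frac{16}{13}\Big)^2w(xt).
\]
The first bound, at $x=3n$, applies along the segment from $t$ to $z$. Since
$\int_0^{3n}w(xt)\,dx\le L$ and $|z|^2\le1.16\,L^{-2}$, we conclude that
\[
|\gamma(z)-\gamma_0|\le1.066\,n\,w(3nt)\,\theta+0.51/L .
\]
In Case~I we have $nt\,w(3nt)\le\frac73e^{-7}$, $\theta\le2t/5$ and $L>37$,
so the right-hand side is less than $0.015$.

In Case~II we use $n\,w(3nt)\le L/3$. This is clear if $L=n$, and otherwise
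it follows from $nt\,e^{-3nt}\le e^{-3}$. The right-hand side is thus at most
$0.356\,L\theta+0.0022$. Now apply $L\theta\le2/5$ for the first assertion,
and $\sigma\ge10\sqrt\delta\,L$ for the second.
\end{proof}

We put $\beta=2\pi m/3+\delta\gamma_0$. Then
\[
|\cos(\beta+\eta)-\cos\beta|\le|\eta|\cosh|\eta|\le1.1\,|\eta| .
\]
By \eqref{eqPeak} and Lemma~\ref{leH}, the difference
$\frac\sigma2\Ip-a\cos\beta$ is at most
$1.1\int_0^{u_0}e^{-u^2/3}|\eta|\,du$ in absolute value. We have
$\int_0^\infty e^{-u^2/3}\,du<1.535$ and
$\int_0^\infty ue^{-u^2/3}\,du=\frac32$. So the first part of
\eqref{eqTarget} holds with
\begin{equation}\label{eqEps0}
\epsilon_0=\begin{cases}
0.0254\,\delta&\text{in Case I},\\
0.059\sqrt\delta+0.0038\,\delta&\text{in Case II}.
\end{cases}
\end{equation}

\section{Bounding the tails}\label{seTail}

Write $\vartheta=2\pi/3+\theta\in[0,\pi]$ and $w_k=w(kt)$. For $k\in K$ we
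have
\[
\frac{|1-e^{-kt+ik\vartheta}|^2}{|1-\omega^ke^{-kt}|^2}
=1-w_k(1+2\cos k\vartheta).
\]
Since $1-y\le e^{-y}$, this implies
\begin{equation}\label{eqSigma}
|F(\theta)|\le e^{-\delta S},\qquad\text{where}\quad
S=\sum_{k\in K}w_k\Big(\frac12+\cos k\vartheta\Big).
\end{equation}

\begin{lemma}\label{leTailI}
In Case~I, if $y:=|\theta|/t\ge2/5$, then
$S\ge t^{-1}\min\{0.09\,y,\ 0.16\}$.
\end{lemma}

\begin{proof}
Up to scaling, $w$ is its own Fourier transform. Indeed, the classical
integral
\[
\int_0^\infty\frac{\cos xs}{\cosh s+\cos c}\,ds
=\frac{\pi\sinh cx}{\sin c\,\sinh\pi x}\qquad(0<c<\pi)
\]
gives, for $c=\pi/3$,
\begin{equation}\label{eqFourier}
\int_{-\infty}^\infty w(s)e^{-ixs}\,ds=\frac{2\pi}{\sqrt3}\,w\Big(\frac{2\pi x}3\Big).
\end{equation}
We apply Poisson summation over $\mathbb Z$ and over $3\mathbb Z$, and
subtract. The result is
\[
\sum_{k\ge1,\ 3\nmid k}w_k\cos k\vartheta
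=\frac\pi{3\sqrt3\,t}\sum_{\ell\in\mathbb Z}\kappa_\ell\,
w\Big(\frac{2\pi}{3t}\Big(\vartheta-\frac{2\pi\ell}3\Big)\Big),
\]
where $\kappa_\ell=2$ if $3\mid\ell$, and $\kappa_\ell=-1$ otherwise.

We use this identity at $0$, where we keep the term $\ell=0$, and at
$\vartheta$, where we keep the term $\ell=1$. In all other negative terms,
the point $2\pi\ell/3$ is at distance at least $\pi/3$ from the point of
evaluation. As $t<1/37$, these terms contribute less than $10^{-30}/t$ in
total. The terms with $k>3n$, which are absent from $S$, contribute at most
$\frac32e^{-3nt}/t<0.00137/t$. Therefore
\[
tS\ge\frac\pi{9\sqrt3}\Big(1-3w\Big(\frac{2\pi y}3\Big)\Big)-0.0014
\ge\frac{0.2015\,y^2}{0.684+y^2}-0.0014,
\]
where we used $1-3w(s)\ge s^2/(3+s^2)$. For $0.4\le y\le1.7$ we have
$y/(0.684+y^2)>0.47$, so the right-hand side exceeds $0.09\,y$. For
$y\ge1.7$ it exceeds $0.16$.
\end{proof}

\begin{lemma}\label{leTailII}
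With $J=\lfloor L\rfloor$, we have
$S\ge\min\{\frac3{32}J^3\theta^2,\ \frac1{18}J\}-\frac12$.
\end{lemma}

\begin{proof}
The sequence $(w_k)$ is non-increasing and bounded by $\frac13$. Since
$t\le1/J$, Lemma~\ref{leLinear} gives $w_{3j}\ge\frac13(1-j/J)$ for
$j\le J$. Recall also that $J\le n$.

Suppose first that $\vartheta\ge\pi/3$, so that $|\theta|\le\pi/3$. We write
\begin{multline}\label{eqSplit}
S=\sum_{j=1}^nw_{3j}(1-\cos3j\theta)+\sum_{k=1}^{3n}w_k\cos k\vartheta\\
+\frac12\sum_{j=1}^n(w_{3j-2}+w_{3j-1}-2w_{3j}).
\end{multline}
By Lemma~\ref{leFejer} with $x=3\theta/2$, the first sum is at least
$\min\{\frac3{32}J^3\theta^2,\frac1{18}J\}$. The partial sums of
$\sum_{k\ge1}\cos k\vartheta$ are at least
$-\frac12-1/(2\sin\frac\vartheta2)\ge-\frac32$. By Abel summation, the second
sum is thus at least $-\frac12$. The third sum is non-negative.

Now let $0<\vartheta\le\pi/3$; the case $\vartheta=0$ follows by continuity.
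Put $S_\ell=\sum_{k\le\ell,\,3\nmid k}(\frac12+\cos k\vartheta)$. Then
\[
S_{3j-1}=S_{3j}=j+\frac{\cos(\vartheta/2)}{\sin(3\vartheta/2)}\,\sin3j\vartheta .
\]
The fraction lies in $[0,1/\vartheta]$, because
$\sin\frac{3\vartheta}2\ge2\sin\frac\vartheta2\ge\vartheta\cos\frac\vartheta2$.
Moreover, $\sin y\ge-\frac29y$ for $y\ge0$. Hence $S_{3j}\ge j/3$, and so
$S_\ell\ge\frac13\lfloor\ell/3\rfloor-\frac12$ for all $\ell$. Abel summation
yields
\[
S\ge\frac13\sum_{j=1}^nw_{3j}-\frac16\ge\frac{J-1}{18}-\frac16 .\qedhere
\]
\end{proof}

We insert these bounds in \eqref{eqSigma} and integrate. In doing so, we
bound the exponential of each minimum by the sum of the two exponentials.

In Case~I, put $\Lambda=\delta/t$. By Lemma~\ref{leRadius}(3), we have
$\sigma t\le\sqrt{0.78\Lambda}$, and therefore
\begin{equation}\label{eqEps1I}
\frac\sigma2\,|\It|\le\frac{9.82}{\sqrt\Lambda}\,e^{-0.036\Lambda}
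+1.39\,\Lambda^{3/2}e^{-0.16\Lambda}.
\end{equation}
By Lemma~\ref{leRadius}(1), we have $\Lambda>65,\,92,\,111$ for
$\delta=1,2,3$, respectively.

In Case~II, put $\tau=\theta_0\sqrt{\delta J^3}$. By Lemma~\ref{leRadius}(3),
we have $\sigma^2\le2\delta J^3$, and therefore
\begin{equation}\label{eqEps1II}
\frac\sigma2\,|\It|\le e^{\delta/2}\Big(\frac{16\sqrt2}{3\tau}\,e^{-3\tau^2/32}
+\frac\pi2\sqrt{2\delta J^3}\,e^{-\delta J/18}\Big).
\end{equation}
Here $J\ge234$. If $L=n$, then $\tau\ge\sqrt{\delta n}/4$, and otherwise
$\tau\ge\frac25\sqrt{\delta J}\,J/(J+1)$. In both situations,
$\tau\ge5.84\sqrt\delta$.

In these ranges, the right-hand sides of \eqref{eqEps1I} and
\eqref{eqEps1II} decrease in $\Lambda$, $\tau$ and~$J$. We let $\epsilon_1$
be their values at the stated lower bounds.

\section{Completion of the proof}\label{seMain}

\begin{proof}[Proof of Theorem~\ref{thMain}]
By Section~\ref{seSmall}, we may assume \eqref{eqRange}. Recall that
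$\beta=2\pi m/3+\delta\gamma_0$, where $0\le\gamma_0\le\pi/18$. Hence
\[
\begin{cases}
\cos\beta\ge\cos(\pi/6)&\text{if }m\equiv0\pmod3,\\
\cos\beta\le-1/2&\text{if }m\equiv1\pmod3,\\
\cos\beta\le-\sin\big((3-\delta)\pi/18\big)&\text{if }m\equiv2\pmod3.
\end{cases}
\]
So $\cos\beta$ has the predicted sign, and $|\cos\beta|$ is at least
$\sin(\pi/9)$, $\sin(\pi/18)$, $1/2$ for $\delta=1,2,3$, respectively.
Evaluation of \eqref{eqEps0}, \eqref{eqEps1I} and \eqref{eqEps1II} gives the
following table.
\[
\begin{array}{c|c|cc|cc}
&&\multicolumn{2}{c|}{\text{Case I}}&\multicolumn{2}{c}{\text{Case II}}\\
\delta&0.62\,|\cos\beta|>&\epsilon_0<&\epsilon_1<&\epsilon_0<&\epsilon_1<\\
\hline
1&0.212&0.026&0.15&0.063&0.12\\
2&0.107&0.051&0.04&0.092&0.005\\
3&0.309&0.077&0.02&0.114&0.001
\end{array}
\]
In every case, $\epsilon_0+\epsilon_1<0.62\,|\cos\beta|$. By
\eqref{eqTarget}, the sum $\Ip+\It$ is non-zero and has the sign of
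$\cos\beta$. The same is therefore true of $c_m$.
\end{proof}

\section{Discussion}\label{seDiscuss}

(1) {\sc The role of the computer.}
The proof is not free of computation, since it relies on
Proposition~\ref{prSmall}. All other numerical statements above amount to
evaluating explicit expressions at a few points. The second computation of
\cite{WK} has disappeared because our estimates hold for all $m\ge1639$ as
soon as $n\ge547$. For the same reason, no information about the infinite
products is needed.

\medskip
(2) {\sc The last third of the cubic conjecture.}
For $\delta=3$ and $m\equiv2\pmod3$, the number $\cos\beta$ tends to $0$
exponentially fast as $nt$ grows. Lemma~\ref{lePhase} is then too coarse.
This case is not part of Theorem~\ref{thMain}; it is treated in~\cite{Ma}.

\appendix
\section{Auxiliary inequalities}

\begin{lemma}\label{leSum}
For $f\in C^1[0,3n]$, we have
\[
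\Big|\sum_{k\in K}f(k)-\frac23\int_0^{3n}f(x)\,dx\Big|
\le\frac23\int_0^{3n}|f'(x)|\,dx .
\]
\end{lemma}

\begin{proof}
The function $D(x)=\#\{k\in K:k\le x\}-\frac23x$ satisfies $|D|\le\frac23$ on
$[0,3n]$ and vanishes at both ends. The difference on the left equals
$-\int_0^{3n}Df'$.
\end{proof}

\begin{lemma}\label{leLinear}
For $0\le s\le3$, we have $w(s)\ge\frac13(1-s/3)$.
\end{lemma}

\begin{proof}
The claim is equivalent to $2(3-s)(\cosh s-1)\le3s$. A comparison of power
series gives $2(\cosh s-1)\le s^2/(1-s^2/12)$. It remains to observe that
$3(1-s^2/12)-s(3-s)=\frac34(s-2)^2\ge0$.
\end{proof}

\begin{lemma}\label{leFejer}
For integers $J\ge4$ and $|x|\le\pi/2$, we have
\[
\sum_{j=1}^J\Big(1-\frac jJ\Big)(1-\cos2jx)
\ge\frac J2\,\min\Big\{\frac{J^2x^2}4,\ \frac13\Big\}.
\]
\end{lemma}

\begin{proof}
By Fej\'er's formula, the sum equals $\frac J2(1-\Phi)$, where
$\Phi=(\sin Jx)^2/(J\sin x)^2$. Put $y=J|x|$. If we apply
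$1-\cos c\ge c^2/2-c^4/24$ to each term of the sum, we get
\[
1-\Phi\ge(1-J^{-2})\Big(\frac{y^2}3-\frac{2y^4}{45}\Big).
\]
For $y^2\le4/3$, this is at least $y^2/4$. The function $\Phi$ decreases for
$0\le y\le\pi$. For $y\ge\pi$ we have $J|\sin x|\ge2y/\pi\ge2$, and hence
$\Phi\le\frac14$. Thus $1-\Phi\ge\frac13$ whenever $y^2\ge4/3$.
\end{proof}

\end{document}
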